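\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\def\eps{\varepsilon}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\bZ{\mathbf{Z}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\indc{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short derivation of the fluctuating Boltzmann equation]{A short derivation of the fluctuating Boltzmann equation at equilibrium for long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bodineau, Gallagher, Saint-Raymond and Simonella: in the Boltzmann--Grad limit, the fluctuation field of a hard sphere gas at equilibrium converges on every time interval to the solution of the fluctuating Boltzmann equation. The field at any time is approximated in $L^2$ by a sum over groups of boundedly many particles of the initial configuration. Both the Gaussian character of the limit and its covariance follow from this approximation. The proof holds in any dimension $d\geq2$.
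\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the main theorem of \cite{BGSS24}. It states that the density fluctuations of a dilute hard sphere gas at equilibrium form, in the limit, a Gaussian process solving the linearized Boltzmann equation with an additive noise, with no restriction on time.

The argument rests on one estimate. An observable involving boundedly many particles becomes, after a short time $\tau$, a series which converges geometrically in $L^2$, and $\tau$ \emph{does not depend on the observable}. One can therefore truncate the series and start again. As the flow is an isometry of $L^2$, the truncation errors are never amplified. The time-dependent problem is thus reduced to a static central limit theorem.

\subsection{The model}
Let $d\geq2$, $\D:=\T^d\times\R^d$, and
$$
d\nu(z):=\cM(v)\,dx\,dv\,,\qquad \cM(v):=(2\pi)^{-d/2}e^{-|v|^2/2}\,,\qquad z=(x,v)\in\D\,.
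$$
The spheres have diameter $\eps$, and the Boltzmann--Grad scaling is $\mu:=\eps^{1-d}$. A \emph{configuration} is a finite subset of $\D$. It is \emph{admissible} if its positions are at mutual distances larger than $\eps$, and $\chi$ denotes the indicator of this property. Define a measure $\sigma$ on configurations by
$$
\int u\,d\sigma:=\sum_{n\geq0}\frac{\mu^n}{n!}\int_{\D^n}u(\{z_1,\dots,z_n\})\,d\nu(z_1)\dots d\nu(z_n)\,.
$$
The gas is a random configuration $\bZ$ distributed according to the grand canonical Gibbs measure $\bbP:=\chi\sigma/\int\chi\,d\sigma$, with expectation $\bbE$.

Particles move freely until two of them are at distance $\eps$. If $\omega$ is then the unit vector joining their centers, their velocities $v,v_1$ become
$$
v':=v-((v-v_1)\cdot\omega)\,\omega\,,\qquad v_1':=v_1+((v-v_1)\cdot\omega)\,\omega\,.
$$
For almost every admissible configuration this defines a flow $(\Phi_t)_{t\in\R}$, with locally finitely many collisions, all binary and non-grazing \cite{Ale75}. The flow preserves $\chi\sigma$, the number of particles and the kinetic energy. The fluctuation field is
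$$
\zeta^\eps_t(h):=\frac1{\sqrt\mu}\Big(\sum_{z\in\Phi_t\bZ}h(z)-\bbE\sum_{z\in\bZ}h(z)\Big)\,,\qquad h\in L^2_\cM:=L^2(\nu)\,.
$$
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2_\cM$, and $\|\cdot\|_2$ for the norm of $L^2(\bbP)$.

\subsection{State of the art}
Lanford \cite{La75} derived the Boltzmann equation for short times. At equilibrium, the relevant operator is its linearization $\cL$, which acts on test functions through
$$
\cL^*h:=v\cdot\nabla_xh+\cK h\,,\qquad
\cK h(x,v):=\int \Delta h\;((v-v_1)\cdot\omega)_+\,\cM(v_1)\,d\omega\,dv_1\,,
$$
where $\Delta h:=h(x,v')+h(x,v_1')-h(x,v)-h(x,v_1)$. The operator $\cK$ is self-adjoint and nonpositive on $L^2_\cM$. It is a bounded operator minus the multiplication by a smooth positive function of $v$, the collision frequency (see \cite[Chapter 7]{CIP94}). Hence $\cL^*$ generates a contraction semigroup on $L^2_\cM$. The space $C_c^\infty(\D)$ is a core, since it is preserved by the damped free transport, of which $\cL^*$ is a bounded perturbation.

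The fluctuating Boltzmann equation (see \cite{S83}) reads
\begin{equation}\label{eq:OU}
d\zeta_t=\cL\zeta_t\,dt+d\eta_t\,.
\end{equation}
Here $\zeta_0$ is the white noise with covariance $\langle g,h\rangle$, and $d\eta$ is an independent centered Gaussian noise, white in time, with covariance per unit time
$$
\frac12\int\Delta g\,\Delta h\;((v-v_1)\cdot\omega)_+\,\cM(v)\cM(v_1)\,d\omega\,dv_1\,dv\,dx=-2\langle g,\cK h\rangle\,.
$$
The weak solution of \eqref{eq:OU} is $\zeta_t(h)=\zeta_0(e^{t\cL^*}h)+\int_0^td\eta_u(e^{(t-u)\cL^*}h)$. This is the centered Gaussian process with covariance
\begin{equation}\label{eq:limcov}
\bbE\big[\zeta_s(g)\,\zeta_t(h)\big]=\langle g,e^{(t-s)\cL^*}h\rangle\,,\qquad s\leq t\,.
\end{equation}

For short times, the covariance of $\zeta^\eps$ was identified in \cite{BLLS80}, and the convergence of the process was proved in \cite{BGSS23a}. From the latter work we shall use only the following tightness statement. Let $\cH^{-k}$ be the dual of the space $\cH^k$ with norm $\|({\rm Id}-\Delta_v+|v|^2-\Delta_x)^kh\|$.

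\begin{Thm}[{\bf Short time tightness}, \cite{BGSS23a}]\label{thm:tight}
There are $T^\star>0$ and $k>0$ such that $(\zeta^\eps_t)_{t\in[0,T^\star]}$ is tight in the Skorokhod space $D([0,T^\star],\cH^{-k})$ as $\eps\to0$, and for all $a>0$
$$
\lim_{\delta\to0}\limsup_{\eps\to0}\bbP\Big[\sup_{s,t\in[0,T^\star],\ |t-s|\leq\delta}\|\zeta^\eps_t-\zeta^\eps_s\|_{\cH^{-k}}\geq a\Big]=0\,.
$$
\end{Thm}

For long times, the covariance was obtained in \cite{BGSR17} for $d=2$ and in \cite{BGSS23b} for $d\geq3$. Le Bihan \cite{LB22,LB24} removed the billiard theory from the proof and treated other potentials. Building on \cite{BGSS23b}, the convergence of the process for $d\geq3$ was proved in \cite{BGSS24}, by establishing Wick's rule for all moments. That proof combines a conditioning of the measure, a sampling of time at two scales, a bound on the number of collisions in small groups of spheres, and an iteration on products of fluctuation fields involving dynamical cumulants. Away from equilibrium, the long time derivation of the Boltzmann equation \cite{DHM} is used in the preprint \cite{OAI} to obtain a finite-dimensional central limit theorem in $\R^3$.

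\subsection{Statement of the result}

\begin{Thm}[{\bf Long time convergence}]\label{thm:main}
Let $d\geq2$ and $\Theta>0$. As $\eps\to0$, the process $(\zeta^\eps_t)_{t\in[0,\Theta]}$ converges in law in $D([0,\Theta],\cH^{-k})$ to the solution of \eqref{eq:OU}. Moreover its finite-dimensional distributions converge for all test functions in $L^2_\cM$.
\end{Thm}

\begin{Rmk}
For $d\geq3$ this is the main theorem of \cite{BGSS24}. We use no result of that paper, nor any earlier result on the covariance, for short or long times. Theorem~\ref{thm:tight} plays the same role as in \cite{BGSS24}: it serves only to pass from finite-dimensional distributions to the Skorokhod topology. We do not track the rates of convergence which are also given in \cite{BGSS24}.
\end{Rmk}

Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to three propositions. The key estimate is proved in Section~\ref{sec:pullback} and iterated in Section~\ref{sec:iteration}. The covariance is identified in Section~\ref{sec:cov}. Two geometric lemmas and the static estimates are postponed to Sections~\ref{sec:geom} and~\ref{sec:static}.

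\section{Elements of strategy}\label{sec:strategy}

Throughout, $\eps$ is smaller than a constant depending on $d$, and constants denoted by $C$ do not depend on $\eps$. Statements on configurations hold $\sigma$-almost everywhere. This is harmless, because null sets have null preimages under the flow and under passage to a subconfiguration. We write $z$ for $\{z\}$, and use repeatedly the identity
\begin{equation}\label{eq:split}
\int\sum_{K\subset S}u(K,S\setminus K)\,d\sigma(S)=\iint u(K,S)\,d\sigma(K)\,d\sigma(S)\,,
\end{equation}
which is the binomial formula.

\subsection{Local observables}
A \emph{kernel} is a real function $f$ on configurations, possibly depending on $\eps$, which vanishes on $\emptyset$ and on non-admissible configurations. Set
$$
\Sigma f(Z):=\sum_{S\subset Z}f(S)\,,\qquad \zeta^\eps_t(f):=\mu^{-1/2}\big(\Sigma f(\Phi_t\bZ)-\bbE\,\Sigma f(\bZ)\big)\,.
$$
A test function is a kernel supported on singletons. For $Q\neq\emptyset$, define the marginals
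$$
\bar f(Q):=\int f(Q\cup S)\,d\sigma(S)\,,\qquad f^\sharp(Q):=\int|f(Q\cup S)|\,d\sigma(S)\geq|f(Q)|\,.
$$
Particle number and energy are measured together by the conserved quantity
$$
W(S):=\sum_{(x,v)\in S}\Big(1+\frac{|v|^2}{40}\Big)\,.
$$
Note that $|S|\leq W(S)$, so that $2^{|S|}\leq e^{W(S)}$, and that $\int e^{10W(z)}d\nu(z)<\infty$.

\begin{Def}\label{def:local}
A kernel $f$ is \emph{local} if there are $R$ and $C$, independent of $\eps$, such that $f(S)=0$ for $W(S)>R$, and $f^\sharp(Q)\leq C$ for all $Q\neq\emptyset$.
\end{Def}

Local kernels form a vector space containing $C_c^\infty(\D)$. Variances are controlled by the following lemma, proved in Section~\ref{sec:static}.

\begin{Lem}\label{lem:var}
For any kernel $f$ with $\Sigma f\in L^2(\bbP)$,
$$
\|\zeta^\eps_t(f)\|_2^2\leq\frac2\mu\int_{Q\neq\emptyset}|Q|\,f^\sharp(Q)^2\,d\sigma(Q)\,.
$$
In particular $\|\zeta^\eps_t(h)\|_2\leq\sqrt2\,\|h\|$ for $h\in L^2_\cM$, and $\|\zeta^\eps_t(f)\|_2\leq C$ if $f$ is local.
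\end{Lem}

\subsection{Reduction to three propositions}
The first proposition removes the dynamics from the problem.

\begin{Prop}\label{prop:approx}
For $t\in\R$, $h\in L^2_\cM$ and $\delta>0$, there is a local kernel $f$ such that $\|\zeta^\eps_t(h)-\zeta^\eps_0(f)\|_2\leq\delta$ for all $\eps$.
\end{Prop}

The second one is static. It is the Gaussian integration by parts formula, up to a small error.

\begin{Prop}\label{prop:stein}
Let $f,g$ be local kernels, and let $\varphi\in C^2(\R,\mathbb C)$ have bounded first and second derivatives. Then
$$
\bbE\big[\zeta^\eps_0(f)\,\varphi(\zeta^\eps_0(g))\big]=[f,g]\;\bbE\big[\varphi'(\zeta^\eps_0(g))\big]+O(\sqrt\eps)\,,\qquad
[f,g]:=\frac1\mu\int_{Q\neq\emptyset}\bar f\,\bar g\,d\sigma\,.
$$
The error depends on $\varphi$ only through $\|\varphi'\|_\infty+\|\varphi''\|_\infty$. In particular
\begin{equation}\label{eq:cov}
\bbE\big[\zeta^\eps_0(f)\,\zeta^\eps_0(g)\big]=[f,g]+O(\sqrt\eps)\,.
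\end{equation}
\end{Prop}

The third one will be deduced from the first two.

\begin{Prop}\label{prop:cov}
For $t\geq0$ and $g,h\in L^2_\cM$, one has $\bbE[\zeta^\eps_0(g)\zeta^\eps_t(h)]\to\langle g,e^{t\cL^*}h\rangle$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be local and $u(\xi):=\bbE\,e^{i\xi\zeta^\eps_0(f)}$. Proposition~\ref{prop:stein} gives $u'(\xi)=-\xi\,[f,f]\,u(\xi)+O(\sqrt\eps)$ uniformly on $[0,1]$, with $[f,f]\geq0$. Integrating and using \eqref{eq:cov}, we find that
\begin{equation}\label{eq:char}
\bbE\,e^{iX}-e^{-\|X\|_2^2/2}\longrightarrow0
\end{equation}
for $X=\zeta^\eps_0(f)$. The left-hand side is a $2$-Lipschitz function of $X\in L^2(\bbP)$. By Proposition~\ref{prop:approx}, \eqref{eq:char} therefore holds for any finite sum $X=\sum_p\zeta^\eps_{\theta_p}(h_p)$. By stationarity and Proposition~\ref{prop:cov}, $\|X\|_2^2$ converges to the variance prescribed by \eqref{eq:limcov}. Thus the finite-dimensional distributions converge.

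By stationarity and a union bound, the estimate on the modulus of continuity in Theorem~\ref{thm:tight} extends to $[0,\Theta]$. Each $\zeta^\eps_t$ has the law of $\zeta^\eps_0$, which is tight in $\cH^{-k}$. Hence the process is tight on $[0,\Theta]$, with continuous limit points. These are identified by their finite-dimensional distributions.
\end{proof}

\subsection{The pullback of an observable}
Any function $F$ on admissible configurations can be written in a unique way as $F(Z)=\sum_{S\subset Z}\widehat F(S)$, where
$$
\widehat F(S):=\sum_{A\subset S}(-1)^{|S\setminus A|}F(A)
$$
is its M\"obius transform. Define the kernel $T_sf$ as the M\"obius transform of $\Sigma f\circ\Phi_s$, extended by zero to non-admissible configurations. Then
\begin{equation}\label{eq:pull}
\zeta^\eps_s(f)=\zeta^\eps_0(T_sf)\,.
\end{equation}
The value $T_sf(S)$ involves only the true dynamics of the subsets of $S$. The number of times these particles collide will play no role. This is why we need no conditioning, no microscopic time scale and no bound on recollisions. Since each field is approximated separately, products of fields never have to be transported either.

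Several tools are borrowed. Pulling back observables and discarding remainders in $L^2$, by invariance of the measure, is the idea of \cite{BGSS23b}. The proof of Lemma~\ref{lem:tied} is the chronological tree integration of \cite{BGSS23a,BGSS23b}. Expansions in clusters of true trajectories come from \cite{BGSS22}, and Lemma~\ref{lem:excl} is an induction of the type used in \cite{KP86}. The calculus of $\Sigma$ and $\sigma$ is standard \cite{KK02}, and $T_s$ is the solution operator of the dual BBGKY hierarchy (see \cite{GG20}). The Poincar\'e inequality of Section~\ref{sec:static} is classical \cite{BCC02}. Proposition~\ref{prop:stein} adapts Stein's method for $U$-statistics of Poisson processes \cite{RS13}; related tools were applied to mean-field dynamics in \cite{Du21}. Our contribution lies in Proposition~\ref{prop:pull}, its iteration, and the derivation of the covariance in Section~\ref{sec:cov}.

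\section{Pullback of local observables on a short time}\label{sec:pullback}

The time $\tau>0$ will be fixed in Lemma~\ref{lem:tied}, and depends only on $d$. In this section $0<s\leq\tau$, and
$$
\lambda:=\tau/s\geq1\,,\qquad \rho(S):=\lambda^{|S|}e^{6W(S)}\,.
$$

\begin{Prop}\label{prop:pull}
Let $f$ be a local kernel vanishing on configurations of more than $m$ particles. There is $C_f$, independent of $\eps$ and $s$, such that for all $Q\neq\emptyset$
\begin{equation}\label{eq:key}
\int|T_sf(Q\cup S)|\,\rho(S)\,d\sigma(S)\leq C_f\,\lambda^{m-1}e^{4W(Q)}\,.
\end{equation}
\end{Prop}

\subsection{Clusters}
A \emph{path} is a continuous, piecewise affine curve in $\T^d$, defined on a time interval which in this section is $[0,s]$. Two paths \emph{meet} if they are at distance at most $\eps$ at some common time. For a finite family $\gamma$ of paths, $W(\gamma)$ is the supremum over time of the sum of $1+|\dot x|^2/40$ over the family.

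Let $\gamma_S$ be the family of trajectories of the configuration $S$ evolving alone, so that $W(\gamma_S)=W(S)$. The \emph{clusters} of $S$ are the connected components of its graph of collisions on $[0,s]$. For $S$ admissible and at distance larger than $\eps$ from the starting points of $\gamma$, set
$$
I_\gamma(S):=\indc\{\text{no path of $\gamma_S$ meets a path of $\gamma$}\}\,.
$$
Its transform $\widehat I_\gamma$ is extended by zero to all other $S$. By uniqueness of the flow,
\begin{equation}\label{eq:decouple}
K\subset S\text{ is a union of clusters of }S\iff I_{\gamma_K}(S\setminus K)=1\,,
\end{equation}
and in that case $\gamma_S=\gamma_K\cup\gamma_{S\setminus K}$.

\begin{Def}
Let $A\cup K$ be admissible, with $K$ at distance larger than $\eps$ from the starting points of $\gamma$. A \emph{contact} is a collision in the flow of $A\cup K$, a collision in the flow of $K$, or a meeting of a path of $\gamma_K$ with a path of $\gamma$. We say that $K$ is \emph{tied} to $(A,\gamma)$ if each of its particles is joined to $A$ or $\gamma$ by a chain of contacts during $[0,s]$.
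\end{Def}

The empty configuration is always tied. We omit $A$ or $\gamma$ when it is empty. Thus $K$ is tied to $\gamma$ exactly when each of its clusters meets $\gamma$. The only geometric input of this section is the next lemma, proved in Section~\ref{sec:geom}.

\begin{Lem}\label{lem:tied}
There is $\tau=\tau(d)>0$ such that, for $0<s\leq\tau$ and all $A$, $\gamma$,
$$
\int\indc\{K\text{ tied to }(A,\gamma)\}\;\rho(K)\,e^{3W(K)}\,d\sigma(K)\leq e^{W(A)+W(\gamma)}\,.
$$
\end{Lem}

We shall use the following rule, which is immediate from the uniqueness of the M\"obius transform:
\begin{equation}\label{eq:rule}
G(S)=\sum_{K\subset S}G_K(S\setminus K)\quad\Longrightarrow\quad\widehat G(S)=\sum_{K\subset S}\widehat{G_K}(S\setminus K)\,.
\end{equation}

\subsection{Expansion of the exclusion}

\begin{Lem}\label{lem:excl}
For any $\gamma$, one has $\int|\widehat I_\gamma|\,\rho\,d\sigma\leq e^{W(\gamma)}$.
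\end{Lem}

\begin{proof}
Apply inclusion-exclusion to the clusters of $S$ which meet $\gamma$. If $c(K)$ is the number of clusters of $K$, \eqref{eq:decouple} gives
$$
I_\gamma(S)=1+\sum_{\emptyset\neq K\subset S}(-1)^{c(K)}\,\indc\{K\text{ tied to }\gamma\}\,I_{\gamma_K}(S\setminus K)\,.
$$
Let $N_n(\gamma):=\int_{|S|\leq n}|\widehat I_\gamma|\rho\,d\sigma$, so that $N_0=1$. By \eqref{eq:rule} and \eqref{eq:split},
$$
N_n(\gamma)\leq1+\int_{K\neq\emptyset}\indc\{K\text{ tied to }\gamma\}\,\rho(K)\,N_{n-1}(\gamma_K)\,d\sigma(K)\,.
$$
Lemma~\ref{lem:tied} yields $N_n(\gamma)\leq e^{W(\gamma)}$ for all $\gamma$, by induction on $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pull}}
Let $F:=\Sigma f$ and let $R$ be as in Definition~\ref{def:local}. For $A\cup S$ admissible, set
$$
H_A(S):=F\big(\Phi_s(A\cup S)\big)-F(\Phi_sS)\,.
$$
Since $Q\neq\emptyset$, we have $\sum_{A\subset Q}(-1)^{|Q\setminus A|}=0$. Hence, for $Q\cup S$ admissible,
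$$
T_sf(Q\cup S)=\sum_{A\subset Q}(-1)^{|Q\setminus A|}\,\widehat{H_A}(S)\,.
$$
As $2^{|Q|}\leq e^{W(Q)}$, it is enough to prove that
\begin{equation}\label{eq:HA}
\int\chi(A\cup S)\,|\widehat{H_A}(S)|\,\rho(S)\,d\sigma(S)\leq C_f\,\lambda^{m-1}e^{3W(A)}\,.
\end{equation}

\smallskip\noindent
\underline{Step 1}. \emph{The particles affected by $A$.}
Run the flows of $A\cup S$ and of $S$. Consider the set of particles of $S$ joined to $A$ by a chain of collisions, each taken from either flow. By \eqref{eq:decouple}, this set is equal to $K$ if and only if
$$
K\text{ is tied to }A\quad\text{and}\quad I_{\Gamma_K}(S\setminus K)=1\,,\qquad\text{where }\Gamma_K:=\gamma_{A\cup K}\cup\gamma_K\,.
$$
In that case $S\setminus K$ evolves as if alone in both flows. The terms of $F$ involving only these particles cancel, and
$$
H_A(S)=\sum_{J\subset\Phi_s(S\setminus K)}b_K(J)\,,\qquad
b_K(J):=\sum_{\emptyset\neq B\subset\Phi_s(A\cup K)}f(B\cup J)-\sum_{\emptyset\neq B\subset\Phi_sK}f(B\cup J)\,.
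$$
Since $f$ is local, $b_K$ is supported in $\{|J|\leq m-1,\ W(J)\leq R\}$, and
\begin{equation}\label{eq:bK}
\int|b_K|\,d\sigma\leq C\,2^{|A|+|K|}\leq C\,e^{W(A)+W(K)}\,.
\end{equation}

\smallskip\noindent
\underline{Step 2}. \emph{The particles which determine $J$.}
Given $J$, let $L$ be the union of the clusters of $S\setminus K$ containing a particle that ends in $J$. Set
$$
b_K^*(L):=\sum_{J\subset\Phi_sL}b_K(J)\,\indc\{\text{each cluster of $L$ contains a particle ending in $J$}\}\,.
$$
Summing over the possible values of $K$ and $L$, and using \eqref{eq:decouple} again, we get
$$
H_A(S)=\sum_{K,L\subset S\text{ disjoint}}\indc\{K\text{ tied to }A\}\;I_{\Gamma_K}(L)\,b_K^*(L)\;I_{\Gamma_K\cup\gamma_L}\big(S\setminus(K\cup L)\big)\,.
$$
By \eqref{eq:rule}, \eqref{eq:split} and Lemma~\ref{lem:excl}, the left-hand side of \eqref{eq:HA} is at most
\begin{equation}\label{eq:KL}
\iint\indc\{K\text{ tied to }A\}\,\chi(L)\,|b^*_K(L)|\;\rho(K)\rho(L)\,e^{W(A)+2W(K)+W(L)}\,d\sigma(L)\,d\sigma(K)\,.
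\end{equation}

\smallskip\noindent
\underline{Step 3}. \emph{Integration.}
For fixed $K$, change variables from $L$ to $\Phi_sL=J\cup L'$. This preserves $\chi\sigma$, $\rho$ and $W$. The indicator in $b_K^*$ forces $L'$ to be tied to $J$ for the backward flow. Lemma~\ref{lem:tied} applies to this flow by reversing velocities. Together with \eqref{eq:split} and \eqref{eq:bK}, it gives
$$
\int\chi\,|b_K^*|\,\rho\,e^{W}d\sigma\leq\int|b_K(J)|\,\rho(J)\,e^{2W(J)}\,d\sigma(J)\leq C\lambda^{m-1}e^{8R}\,e^{W(A)+W(K)}\,.
$$
Insert this in \eqref{eq:KL}. The remaining weight on $K$ is $\rho(K)e^{3W(K)}$, and one more application of Lemma~\ref{lem:tied} proves \eqref{eq:HA}.\qed

\section{Truncation and iteration}\label{sec:iteration}

\begin{Lem}\label{lem:trunc}
Let $f$ be local and $0<|s|\leq\tau$. For each $R$, the kernel $T^R_sf:=\indc_{W\leq R}\,T_sf$ is local, and
$$
\|\zeta^\eps_s(f)-\zeta^\eps_0(T_s^Rf)\|_2^2\leq C\,e^{-R}\,,
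$$
where $C$ depends on $f$ and $s$, but not on $\eps$ or $R$.
\end{Lem}

\begin{proof}
Reversing velocities, we may assume $s>0$. Let $\psi:=T_sf$. By \eqref{eq:key}, $\psi^\sharp(Q)\leq Ce^{4W(Q)}$, so $T_s^Rf$ is local. By \eqref{eq:pull}, the difference to be estimated is $\zeta^\eps_0(\indc_{W>R}\,\psi)$. Apply Lemma~\ref{lem:var}, bound one of the two marginals by $Ce^{4W(Q)}$, and use \eqref{eq:split}:
$$
\begin{aligned}
\|\zeta^\eps_0(\indc_{W>R}\,\psi)\|_2^2
&\leq\frac C\mu\int_{W(Y)>R}\ \sum_{Q\subset Y}|Q|\,e^{4W(Q)}\,|\psi(Y)|\,d\sigma(Y)\\
&\leq\frac{Ce^{-R}}\mu\int|Y|\,e^{6W(Y)}\,|\psi(Y)|\,d\sigma(Y)\\
&=Ce^{-R}\int e^{6W(z)}\int e^{6W(S)}\,|\psi(z\cup S)|\,d\sigma(S)\,d\nu(z)\,.
\end{aligned}
$$
By \eqref{eq:key}, the last integral is at most $C\int e^{10W}d\nu<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
By Lemma~\ref{lem:var} we may assume $h\in C_c^\infty(\D)$. If $t=0$, take $f=h$. Otherwise write $t=ns$ with $n\geq1$ and $|s|\leq\tau$. Define local kernels by
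\begin{equation}\label{eq:iter}
f_0:=h\,,\qquad f_{j+1}:=T_s^{R_j}f_j\,,
\end{equation}
where $R_j$ is chosen by Lemma~\ref{lem:trunc}, independently of $\eps$, so that $\|\zeta^\eps_s(f_j)-\zeta^\eps_0(f_{j+1})\|_2\leq\delta/n$. Since $\bbP$ is invariant,
$$
\|\zeta^\eps_{(n-j)s}(f_j)-\zeta^\eps_{(n-j-1)s}(f_{j+1})\|_2\leq\delta/n\,.
$$
Summing over $0\leq j<n$ gives the result with $f=f_n$.
\end{proof}

\section{Asymptotics of the covariance}\label{sec:cov}

This section proves Proposition~\ref{prop:cov}. For $d\geq3$ that statement is the main result of \cite{BGSS23b}, and a reader willing to quote it may skip this section and Section~\ref{sec:double}. We show that the future is correlated with the past only through the one-particle marginal
$$
\Pi f(z):=\bar f(\{z\})\,,
$$
and then compute this marginal to first order in time.

\subsection{Decoupling of the past and the future}
Fix $s\neq0$ and $n\geq0$. Given an admissible $S$, choose any subsets
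$$
S_0\subset S\,,\quad S_1\subset\Phi_sS_0\,,\quad\dots\,,\quad S_{n-1}\subset\Phi_sS_{n-2}\,,
$$
and let $S_j$ evolve alone from time $js$ to time $(j+1)s$. All the paths obtained in this way are the \emph{virtual paths} of $S$. Two disjoint configurations are \emph{linked} if a virtual path of one meets a virtual path of the other. Links persist when the configurations are enlarged.

A kernel is \emph{$(s,n)$-connected} if it vanishes on every configuration that can be split into two or more nonempty, pairwise unlinked parts. Test functions are $(s,0)$-connected.

\begin{Lem}\label{lem:conn}
If $f$ is $(s,n)$-connected, then $T_sf$ and $T^R_sf$ are $(s,n+1)$-connected.
\end{Lem}

\begin{proof}
Let $S$ be split into parts $S^1,\dots,S^p$ as above, for $(s,n+1)$. For $A\subset S$, the configuration $\Phi_sA$ is the union of the $\Phi_s(A\cap S^i)$, which are pairwise unlinked for $(s,n)$. Hence
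$$
\Sigma f(\Phi_sA)=\sum_{i=1}^p\Sigma f\big(\Phi_s(A\cap S^i)\big)\,.
$$
Since $p\geq2$, each term is independent of the trace of $A$ on some nonempty part. Its alternating sum over $A\subset S$ therefore vanishes.
\end{proof}

In particular the kernel $f_n$ in \eqref{eq:iter} is $(s,n)$-connected. The next lemma, proved in Section~\ref{sec:geom}, expresses that two particles are unlikely to be connected both in the past and in the future.

\begin{Lem}\label{lem:double}
Let $f_+$ and $f_-$ be local kernels which are $(s_+,n_+)$-connected and $(s_-,n_-)$-connected respectively, with $s_-<0<s_+$. Then
$$
\frac1\mu\int_{|Q|\geq2}f_+^\sharp(Q)\,f_-^\sharp(Q)\,d\sigma(Q)\longrightarrow0\,.
$$
\end{Lem}

For such kernels, $\Pi f_+$ is a local kernel supported on singletons, and
$$
[f_-,f_+]=\langle\Pi f_-,\Pi f_+\rangle+o(1)=[f_-,\Pi f_+]+o(1)\,.
$$
By \eqref{eq:cov}, the variable $\zeta^\eps_0(f_+-\Pi f_+)$, which is bounded in $L^2(\bbP)$, is asymptotically orthogonal to $\zeta^\eps_0(f_-)$. Now any $\zeta^\eps_{-t}(g)$ with $t\geq0$ is approximated by such variables $\zeta^\eps_0(f_-)$, thanks to \eqref{eq:iter}. We conclude that
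\begin{equation}\label{eq:markov}
\bbE\big[\zeta^\eps_{-t}(g)\;\zeta^\eps_0(f_+-\Pi f_+)\big]\longrightarrow0\,,\qquad t\geq0\,,\ g\in L^2_\cM\,.
\end{equation}

\subsection{The collision operator}

\begin{Lem}\label{lem:gen}
For $h\in C_c^\infty(\D)$ and $0<s\leq\tau$, there is $C_h$, independent of $\eps$, $s$ and $R$, such that
$$
\|\Pi T^R_sh-h-s\cL^*h\|\leq C_h\big(s^2+s\eps+e^{-R}\big)\,.
$$
\end{Lem}

\begin{proof}
Let $\psi:=T_sh$. We use \eqref{eq:key} with $m=1$. It shows first that $|\Pi\psi-\Pi T_s^Rh|(z)\leq Ce^{-R}e^{5W(z)}$, and $e^{5W}\in L^2_\cM$. Next,
$$
\Pi\psi(z)=h(x+sv,v)+\mu\int\psi(\{z,z_1\})\,d\nu(z_1)+\int_{|S|\geq2}\psi(z\cup S)\,d\sigma(S)\,.
$$
The first term is $h+s\,v\cdot\nabla_xh+O(s^2)$ in $L^2_\cM$. By \eqref{eq:key}, the last one is at most $C\lambda^{-2}e^{4W(z)}=Cs^2\tau^{-2}e^{4W(z)}$.

In the middle term, $|\psi|\leq4\|h\|_\infty$, and $\psi$ vanishes unless the pair collides during $[0,s]$. Suppose that $s|v-v_1|\leq1/2$. For $\eps<1/4$ the pair then collides at most once. The positions for which it does are parametrized bijectively by
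$$
x_1=x+u(v-v_1)+\eps\omega\,,\qquad 0<u\leq s\,,\quad(v-v_1)\cdot\omega>0\,,
$$
with $\mu\,dx_1=((v-v_1)\cdot\omega)_+\,du\,d\omega$. For these positions, $\psi=\Delta h+O(\eps+s|v|+s|v_1|)$.

If $s|v-v_1|>1/2$, the colliding positions have measure at most $C\mu^{-1}s|v-v_1|\leq2C\mu^{-1}s^2|v-v_1|^2$. Such velocities thus contribute $O(s^2(1+|v|)^2)$, and they contribute no more to $s\cK h$. Altogether the middle term is $s\cK h+O(s(s+\eps)(1+|v|)^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cov}}
Define operators $P^\eps_t$ on $L^2_\cM$ by $\langle g,P^\eps_th\rangle:=\bbE[\zeta^\eps_0(g)\zeta^\eps_t(h)]$. Their norms are at most $2$ by Lemma~\ref{lem:var}. By Tychonoff's theorem, the families $(P_t^\eps)_{t\geq0}$ lie in a compact set for the convergence of all the numbers $\langle g,P^\eps_th\rangle$. It suffices to show that any cluster point $(P_t)_{t\geq0}$ as $\eps\to0$ is the semigroup $e^{t\cL^*}$. By \eqref{eq:cov} and density, $P_0={\rm Id}$.

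Let $h\in C_c^\infty(\D)$, $0<s\leq\tau$ and $f_+:=T_s^Rh$. By stationarity, $\langle g,P^\eps_{t+s}h-P^\eps_t(h+s\cL^*h)\rangle$ is the expectation of $\zeta^\eps_{-t}(g)$ multiplied by
$$
\big(\zeta^\eps_s(h)-\zeta^\eps_0(f_+)\big)+\zeta^\eps_0(f_+-\Pi f_+)+\zeta^\eps_0(\Pi f_+-h-s\cL^*h)\,.
$$
The three terms are controlled respectively by Lemma~\ref{lem:trunc}, by \eqref{eq:markov}, and by Lemmas~\ref{lem:var} and~\ref{lem:gen}. Letting $\eps\to0$ and then $R\to\infty$, we obtain
$$
\|P_{t+s}h-P_th-sP_t\cL^*h\|\leq C_h\,s^2\,,\qquad t\geq0\,.
$$
So $t\mapsto P_th$ is Lipschitz for $h\in C^\infty_c(\D)$, hence continuous for all $h\in L^2_\cM$. Summing the last estimate over a subdivision of $[0,t]$ whose mesh tends to zero gives
$$
P_th=h+\int_0^tP_u\cL^*h\,du\,.
$$
This extends from the core $C_c^\infty(\D)$ to the domain of $\cL^*$. For $h$ in that domain, $u\mapsto P_ue^{(t-u)\cL^*}h$ has zero derivative, so $P_th=e^{t\cL^*}h$.\qed

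\section{Geometric estimates}\label{sec:geom}

In this section we only count configurations for which all the flows under consideration are defined.

\subsection{Proof of Lemma \ref{lem:tied}}
Fix $n=|K|\geq1$ and the velocities of $K$. Set $W_*:=W(A)+W(\gamma)+2W(K)$ and $\kappa:=C_d\,\eps^{d-1}W_*^2$, where $C_d$ is a large dimensional constant. We claim that the positions for which $K$ is tied have measure at most $(\kappa s)^n/n!$.

Consider more generally a partition of $K$ into \emph{bodies} $K_0,K_1,\dots,K_r$ with prescribed configurations. The body $K_0$, possibly empty, is held fixed and is grouped with $A$ and $\gamma$. The others are translated by $y_1,\dots,y_r\in\T^d$, and we set $y_0:=0$. For $0\leq u\leq s$, consider the translations for which there is no contact between different bodies before time $u$, while the contacts during $[u,s]$ connect all the bodies. We show by induction on $r$ that they have measure at most
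\begin{equation}\label{eq:bodies}
\frac{(\kappa(s-u))^r}{r!}\,\cdotp
\end{equation}
The claim is the case $r=n$, $u=0$, and the case $r=0$ is trivial.

Let $t\geq u$ be the first time of contact between two different bodies, say $K_i$ and $K_j$ with $i<j$. Until then each body moves as if alone, in both flows. Therefore
$$
y_j-y_i=x(t)-x'(t)+\eps\omega\,,\qquad\omega\in\mathbb S^{d-1}\,,
$$
where $x$ and $x'$ are paths of the untranslated bodies $K_i$ and $K_j$ evolving alone. For $i=0$, the path $x$ belongs to $\gamma$, $\gamma_{A\cup K_0}$ or $\gamma_{K_0}$. The map $(t,\omega)\mapsto y_j-y_i$ has Jacobian at most $\eps^{d-1}|\dot x(t)-\dot x'(t)|$. There are at most $W_*$ paths in all, and at each time their speeds add up to at most $CW_*$. The Jacobians, summed over all pairs of paths and integrated in $\omega$, are thus bounded by $\kappa$.

Once the pair of paths and $(t,\omega)$ are fixed, $K_i\cup K_j$ is a single body. The remaining translations satisfy the same condition as before, with $(r-1,t)$ in place of $(r,u)$. The measure is therefore at most $\int_u^s\kappa\,\frac{(\kappa(s-t))^{r-1}}{(r-1)!}\,dt$, which is \eqref{eq:bodies}.

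Since $W_*^n/n!\leq4^ne^{W_*/4}$, we have
$$
\frac{\mu^n}{n!}\,\frac{(\kappa s)^n}{n!}\leq(16\,C_d\,s)^n\,e^{W(K)}\,e^{W_0/2}\,,\qquad W_0:=W(A)+W(\gamma)\,.
$$
Multiply by $\lambda^ne^{9W(K)}$ and integrate over the velocities. The configurations of size $n$ contribute at most $(C\tau)^ne^{W_0/2}$, with $C$ depending only on $d$. We choose $\tau:=1/(3C)$. If $W_0\geq1$, the full integral is at most $1+\frac12e^{W_0/2}\leq e^{W_0}$. Otherwise $A$ and $\gamma$ are empty, only $K=\emptyset$ is tied, and the integral equals $1$.\qed

\subsection{Proof of Lemma \ref{lem:double}}\label{sec:double}
By \eqref{eq:split}, the integral is $\int\sum|f_+(Y_+)f_-(Y_-)|\,d\sigma(Y)$, where the sum runs over the ways of writing $Y=Y_+\cup Y_-$ with $|Y_+\cap Y_-|\geq2$. The kernels are bounded, and so are $n:=|Y|$ and the velocities on their supports. Fix $n$ and the sets of labels of $Y_\pm$, both containing, say, $1$ and $2$. It suffices to prove that the set of $(z_1,\dots,z_n)$ with $f_+(Y_+)f_-(Y_-)\neq0$ has Lebesgue measure $o(\mu^{1-n})$.

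\smallskip\noindent
\underline{Step 1}. \emph{A sequence of merges.}
Call two disjoint blocks of labels \emph{forward linked} if their traces on $Y_+$ are linked for $(s_+,n_+)$, and \emph{backward linked} if their traces on $Y_-$ are linked for $(s_-,n_-)$. Since $f_+$ is connected, any partition which splits $Y_+$ has two forward linked blocks. The same holds for $Y_-$ with backward links.

Start from singletons. Merge forward linked blocks, two at a time, and stop as soon as the blocks of $1$ and $2$ are forward linked. Next merge backward linked blocks, and stop as soon as the blocks of $1$ and $2$ are backward linked. These two blocks are still distinct, and they are now linked in both directions. Merge them, and go on merging linked blocks until only one is left.

Thus every configuration in our set admits a sequence of $n-1$ merges of linked blocks, one of which is a double link. The number of possible sequences is bounded, so we fix one.

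\smallskip\noindent
\underline{Step 2}. \emph{Integration.}
Take as coordinates $z_1$ and, for each merge, the difference $(y,w)\in\T^d\times\R^d$ between the particles of lowest label in the two blocks. This change of variables preserves Lebesgue measure, and each $w$ is bounded. By Galilean invariance, a link between the two blocks means that
$$
|\alpha(u)+y+uw|\leq\eps\quad\text{for some time }u\text{ and some curve }\alpha\,.
$$
Here $\alpha$ ranges over the differences of virtual paths of the two blocks, each seen from the frame moving freely with its particle of lowest label. These curves are determined by the coordinates of the earlier merges. Their number, Lipschitz constants and time intervals are bounded. We can therefore integrate from the last merge to the first.

Rounding $u$ to a grid of mesh $\eps$ replaces $\eps$ by $C\eps$ in the constraint. A link thus confines $(y,w)$ to a set of measure at most $C\eps^{-1}\eps^d=C\mu^{-1}$.

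For the double link there are two constraints, at times $u'\leq0\leq u$. Let $\delta:=\eps^{1/4}$. The case $u\leq\delta$ has measure at most $C\delta\mu^{-1}$. If $u>\delta$, fix the two curves and the two grid times. Subtracting the constraints confines $(u-u')w$ to a ball of radius $C\eps$ modulo $\mathbb Z^d$, hence $w$ to a set of measure at most $C(\eps/\delta)^d$. Given $w$, the variable $y$ lies in a ball of radius $C\eps$. Summing over the grid times, this case has measure at most
$$
C\eps^{-2}\eps^d(\eps/\delta)^d=C\mu^{-1}\eps^{3d/4-1}\,.
$$
The double link therefore costs $o(\mu^{-1})$, and the lemma follows.\qed

\section{Variance and asymptotic normality of local observables}\label{sec:static}

By \eqref{eq:split} and the definition of $\bbP$,
\begin{equation}\label{eq:GNZ}
\bbE\sum_{S\subset\bZ}u(S,\bZ\setminus S)=\int\bbE\big[\chi(\bZ\cup S)\,u(S,\bZ)\big]\,d\sigma(S)\,.
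\end{equation}
In particular $\bbE\sum_{S\subset\bZ}u(S)\leq\int u\,d\sigma$ for $u\geq0$. This has two consequences. First, counting the particles within distance $\eps$ of an admissible configuration $S$,
\begin{equation}\label{eq:overlap}
\bbP\big[\chi(\bZ\cup S)=0\big]\leq C|S|\,\mu\eps^d=C|S|\,\eps\,.
\end{equation}
Second, expanding the square and sorting pairs of subsets according to their intersection $J$, we get for any kernel $f$ and any $Q\neq\emptyset$
\begin{equation}\label{eq:square}
\bbE\Big(\sum_{S\subset\bZ}|f(Q\cup S)|\Big)^2\leq\int f^\sharp(Q\cup J)^2\,d\sigma(J)\,.
\end{equation}
If $f$ is local, \eqref{eq:split} also gives, for $Q\neq\emptyset$,
\begin{equation}\label{eq:elem}
\int f^\sharp(Q\cup J)\,d\sigma(J)\leq2^Rf^\sharp(Q)\leq C\,,\qquad
\int|f|\,d\sigma\leq\mu\int f^\sharp(z)\,d\nu(z)\leq C\mu\,.
\end{equation}
The right-hand side of \eqref{eq:square} is then bounded.

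\subsection{Proof of Lemma \ref{lem:var}}
We first recall why the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var F\leq2\mu\int\bbE\Big[\chi(\bZ\cup z)\,\big(F(\bZ\cup z)-F(\bZ)\big)^2\Big]\,d\nu(z)
\end{equation}
holds. Consider the Markov process on admissible configurations in which each particle dies at rate one, and new particles are proposed with intensity $\mu\nu$ and accepted when the result is admissible. Its generator $\mathcal G$ is bounded, since for fixed $\eps$ the number of particles is bounded. By \eqref{eq:GNZ} it is self-adjoint in $L^2(\bbP)$, and the right-hand side of \eqref{eq:poincare} is twice its Dirichlet form.

Couple two copies of the process by using the same proposals, and the same death times for common particles. Each point of their symmetric difference disappears at rate one. A proposal is accepted in only one copy only if it falls within distance $\eps$ of such a point, which happens at a rate at most $C\mu\eps^d\leq1/2$ per point. The expected size of the symmetric difference therefore decays like $e^{-u/2}$. For bounded $F$, it follows that $\|e^{u\mathcal G}F-\bbE F\|_\infty\leq C_{\eps,F}\,e^{-u/2}$. By the spectral theorem, $-\mathcal G\geq1/2$ on centered functions, which is \eqref{eq:poincare}.

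For $F=\Sigma f$ we have $F(\bZ\cup z)-F(\bZ)=\sum_{S\subset\bZ}f(z\cup S)$. By \eqref{eq:square} and \eqref{eq:split},
$$
\Var\Sigma f\leq2\mu\iint f^\sharp(z\cup J)^2\,d\sigma(J)\,d\nu(z)=2\int_{Q\neq\emptyset}|Q|\,f^\sharp(Q)^2\,d\sigma(Q)\,.
$$
If $f$ is local, this is at most $C\mu$ by \eqref{eq:elem}.\qed

\subsection{Proof of Proposition \ref{prop:stein}}
Let $X:=\zeta^\eps_0(g)$. Adding $S$ to $\bZ$ increases $X$ by $\mu^{-1/2}D_S$, where
$$
D_S:=\sum_{\emptyset\neq Q\subset S}\ \sum_{J\subset\bZ}g(Q\cup J)\,.
$$
By \eqref{eq:square} and \eqref{eq:elem}, $\|D_S\|_2\leq C$ for $S$ in the support of $f$. By \eqref{eq:GNZ},
$$
\bbE\big[\zeta^\eps_0(f)\varphi(X)\big]=\mu^{-1/2}\int f(S)\,\bbE\Big[\chi(\bZ\cup S)\Big(\varphi\big(X+\mu^{-1/2}D_S\big)-\bbE\varphi(X)\Big)\Big]\,d\sigma(S)\,.
$$
We expand $\varphi$ around $X$. The second order remainder is at most $C\mu^{-3/2}\int|f|\,d\sigma\leq C\mu^{-1/2}\leq C\sqrt\eps$.

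\smallskip\noindent
\emph{Order zero.} This term is $\mu^{-1/2}\,\bbE[U(\bZ)(\varphi(X)-\bbE\varphi(X))]$, with $U(Z):=\int f(S)\chi(Z\cup S)\,d\sigma(S)$. Adding a particle $z=(x,v)$ changes the integrand only when $S$ has a point within distance $\eps$ of $x$. Hence
$$
|U(\bZ\cup z)-U(\bZ)|\leq\mu\int_{|x_1-x|\leq\eps}f^\sharp(z_1)\,d\nu(z_1)\leq C\eps\,,
$$
and $\Var U\leq C\mu\eps^2$ by \eqref{eq:poincare}. Since $\varphi$ is Lipschitz and $\|X\|_2\leq C$, this term is $O(\eps)$.

\smallskip\noindent
\emph{Order one.} This term is $\mu^{-1}\int f(S)\,\bbE[\chi(\bZ\cup S)\,D_S\,\varphi'(X)]\,d\sigma(S)$. By \eqref{eq:overlap}, \eqref{eq:elem} and the Cauchy--Schwarz inequality, removing $\chi$ costs $O(\sqrt\eps)$. By \eqref{eq:split}, what remains is
$$
\bbE\Big[\varphi'(X)\,\frac1\mu\sum_{J\subset\bZ}\ell(J)\Big]\,,\qquad\ell(J):=\int_{Q\neq\emptyset}\bar f(Q)\,g(Q\cup J)\,d\sigma(Q)\,.
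$$
For $J\neq\emptyset$ we have $|\ell(J)|\leq Cg^\sharp(J)$. By \eqref{eq:elem}, $\ell$ is therefore a local kernel, apart from the constant $\ell(\emptyset)$. Lemma~\ref{lem:var} shows that $\mu^{-1}\sum_{J\subset\bZ}\ell(J)$ has variance $O(\mu^{-1})$. By \eqref{eq:GNZ}, \eqref{eq:overlap} and \eqref{eq:elem}, its mean is
$$
\frac1\mu\int\ell\,d\sigma+O(\eps)=[f,g]+O(\eps)\,.
$$
The term of order one is thus $[f,g]\,\bbE\varphi'(X)+O(\sqrt\eps)$. This proves Proposition~\ref{prop:stein}, and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
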